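\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\EE}{{\cal E}}
\newcommand{\KK}{{\cal K}}
\newcommand{\BR}{{\mathbb R}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of uniqueness for a logistic-type obstacle problem
with fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the obstacle problem obtained from degenerate
logistic equations in the limit of large exponents has at most one positive
solution. This theorem is due to Dancer and Du for the Laplacian and to
Klimsiak for the fractional Laplacian. We mix one solution with the ground
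state and compare the mixture with a second solution by testing with a
truncation of their difference. The argument requires no regularity of the
domain and allows any measurable obstacle $h\ge1$.
\end{abstract}

\section{Introduction}

Fix $d\ge2$, $\alpha\in(0,2]$ and a nonempty bounded open set
$D\subset\BR^d$, which we take to be connected if $\alpha=2$. Write
$(\Delta^{\alpha/2})_{|D}$ for the fractional Laplacian with zero exterior
condition (the Dirichlet Laplacian if $\alpha=2$), and $\lambda_1^D$ for the
first eigenvalue of $-(\Delta^{\alpha/2})_{|D}$. Given $a>0$ and a measurable
function $h:D\to[1,\infty]$, we study the problem
\begin{equation}
\label{eq1.1}
\left\{
\begin{array}{l}
\max\big\{-(\Delta^{\alpha/2})_{|D}u-au,\;u-h\big\}=0,\medskip\\
u>0\quad\mbox{on}\quad D.
\end{array}
\right.
\end{equation}
The case of main interest is
\begin{equation}
\label{eq1.2}
h=1\quad\mbox{on }D\setminus\overline D_0,\qquad
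h=+\infty\quad\mbox{on }D\cap\overline D_0,
\end{equation}
where $D_0$ is a subdomain of $D$. It describes the limit, as $p\to\infty$, of
the equations $-(\Delta^{\alpha/2})_{|D}u=au-bu^p$ with a coefficient $b\ge0$
vanishing exactly on $\overline D_0$. For sufficiently regular $D$ and $D_0$,
this limit yields a solution whenever $a\in(\lambda_1^D,\lambda_1^{D_0})$;
see \cite{DDM} for $\alpha=2$ and \cite{K2} for $\alpha<2$.

We know of two proofs of uniqueness for (\ref{eq1.1}), (\ref{eq1.2}) in this
range of $a$. Dancer and Du \cite{DD} treated $\alpha=2$ and smooth domains
with $\overline D_0\subset D$, using regularity theory for variational
inequalities and harmonic functions. Klimsiak
\cite[Theorem 4.7, Remark 4.8]{K1} treated all $\alpha\in(0,2]$, with $D$
Lipschitz and $D_0$ Dirichlet regular. His proof reduces the question to a
pair of ordered solutions by a method of sub- and supersolutions. The
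reduction rests on the Tanaka--Meyer and Feynman--Kac formulas, continuity of
solutions, intrinsic ultracontractivity, and the comparability of the Green
function with its perturbation by a measure.

In this note we prove, without any of these tools, that (\ref{eq1.1}) has at
most one solution for every $a>\lambda_1^D$ (Theorem \ref{th4.2}). This
contains both results above. We cover both notions of solution used in
\cite{K1}: weak solutions, defined by a variational inequality, and integral
solutions, which a priori are only in $L^1$. Sections \ref{sec2} and
\ref{sec3} collect standard facts and check that integral solutions are weak
solutions. The uniqueness argument itself is in Section \ref{sec4}.

The difficulty is that the quadratic form of $-(\Delta^{\alpha/2})_{|D}-a$ is
not coercive. Two remarks remove it. First, the ground state $\varphi$,
scaled to lie below $h$, is a strict subsolution because $a>\lambda_1^D$.
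Hence any solution $u_2$ is a limit of the strict subsolutions
$v=(1-\varepsilon)u_2+\varepsilon\varphi\le h$. Second, every strict
subsolution $v\le h$ lies below every solution $u$. To see this we test with
\[
\psi=(v-u)^+\wedge\delta u .
\]
Unless $v\le u$, strictness contributes a term of order $\delta$, whereas the
lack of coercivity costs only $O(\delta^2)$.

Both devices have classical precedents. Convex combinations with a strict
subsolution are standard for Hamilton--Jacobi equations; see Ishii
\cite{Ishii}. The ground state serves as a subsolution in \cite{K1} as well.
Our test function is a variant of the truncations used for sublinear
equations by Brezis and Kamin \cite{BK} and by Ambrosetti, Brezis and Cerami
\cite{ABC}. The result is close in spirit to the uniqueness theorem of Brezis
and Oswald \cite{BO} and its extensions, such as \cite{K3,Mosconi}. Those
theorems concern real-valued reaction terms, while the reaction of the
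obstacle in (\ref{eq1.1}) is a measure.

\section{Potential theory on a bounded open set}
\label{sec2}

All the material in this section is classical. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and the norm of $L^2(D)$. The abbreviation
a.e.\ refers to the Lebesgue measure.

\subsection{Dirichlet form and ground state}

Let $H$ be the closure of $C_c^\infty(D)$ in $H^{\alpha/2}(\BR^d)$. The form
associated with $(\Delta^{\alpha/2})_{|D}$ is
\[
\EE(f,g)=\int_{\BR^d}|\xi|^\alpha\hat f(\xi)\overline{\hat g(\xi)}\,d\xi,
\qquad f,g\in H.
\]
It is a regular symmetric Dirichlet form on $L^2(D)$
(see \cite[Section 1.4, Theorem 4.4.3]{FOT}). In particular, if $k\in H$, then
$|k|\in H$ and $\EE(|k|,|k|)\le\EE(k,k)$. Thus $H$ is closed under $\wedge$
and $\vee$, and the choice $k=f-g$ gives
\begin{equation}
\label{eq2.1}
\EE(f,g)\le0\qquad\mbox{whenever}\quad f,g\in H,\quad f,g\ge0,\quad fg=0 .
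\end{equation}
We have $\lambda_1^D>0$, and there is a ground state, that is, a function
$\varphi\in H$ with $\varphi>0$ a.e.\ such that
\begin{equation}
\label{eq2.2}
\EE(\varphi,\psi)=\lambda_1^D(\varphi,\psi),\qquad\psi\in H
\end{equation}
(see \cite[Theorem 8.38]{GT} for $\alpha=2$ and \cite{BP} for $\alpha<2$).

The terms {\em quasi everywhere} (q.e.), {\em quasi-continuous} and
{\em smooth measure} refer to the capacity of $\EE$, as in
\cite[Chapter 2]{FOT}. Sets of zero capacity are null for the Lebesgue measure
and for every smooth measure. Each $f\in H$ has a quasi-continuous version
$\tilde f$, and an a.e.\ inequality between quasi-continuous functions holds
q.e.\ (see \cite[Theorem 2.1.3, Lemma 2.1.4]{FOT}).

\subsection{Green function}

Let $G_D$ be the Green function of $-(\Delta^{\alpha/2})_{|D}$. For a function
$f$ and a nonnegative measure $\nu$ on $D$, put
\[
Rf(x)=\int_DG_D(x,y)f(y)\,dy,\qquad R\nu(x)=\int_DG_D(x,y)\,\nu(dy).
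\]
If $f\in L^2(D)$, then $Rf\in H$ and
\begin{equation}
\label{eq2.3}
\EE(Rf,\psi)=(f,\psi),\qquad\psi\in H.
\end{equation}
The kernel $G_D$ is nonnegative and symmetric. It is at most
$C|x-y|^{\alpha-d}$ if $\alpha<d$, and at most
$C\log(\mathrm{diam}\,D/|x-y|)$ if $\alpha=d=2$ (see \cite{Landkof}). As $D$
is bounded, in all cases
\begin{equation}
\label{eq2.4}
G_D(x,y)\le C|x-y|^{\beta-d},\qquad\beta=\alpha\wedge1 .
\end{equation}

\begin{lemma}
\label{lm2.1}
If $f\in L^1(D)$ and $0\le f\le cRf$ a.e.\ for some $c>0$, then
$f\in L^\infty(D)$.
\end{lemma}
\begin{proof}
Fix an integer $N>d/\beta$. Then $|x|^{\beta-d}\in L^{N/(N-1)}_{loc}(\BR^d)$.
By (\ref{eq2.4}) and Young's inequality, $R$ maps $L^p(D)$ into $L^q(D)$
whenever $p\ge1$ and $1/q=1/p-1/N\ge0$. So $f\in L^p(D)$ implies
$f\in L^q(D)$, and $N$ such steps lead from $p=1$ to $q=\infty$.
\end{proof}

By (\ref{eq2.2}) and (\ref{eq2.3}), $\varphi=\lambda_1^DR\varphi$, so
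$\varphi$ is bounded. From now on we scale it so that
\begin{equation}
\label{eq2.5}
0<\varphi\le1\le h\quad\mbox{a.e.}
\end{equation}

\subsection{Measures of finite energy}

Let $S_0$ be the class of nonnegative smooth measures $\nu$ on $D$ such that
$\int_D|\tilde\psi|\,d\nu\le c\,\EE(\psi,\psi)^{1/2}$ for some $c$ and all
$\psi\in H$. If $\nu\in S_0$, then $R\nu$ is a quasi-continuous element of
$H$ and
\begin{equation}
\label{eq2.6}
\EE(R\nu,\psi)=\int_D\tilde\psi\,d\nu,\qquad\psi\in H
\end{equation}
(see \cite[Theorem 2.2.2, Exercise 4.2.2]{FOT}).

We shall use the familiar criterion that a nonnegative smooth measure $\nu$
with $I:=\int_DR\nu\,d\nu<\infty$ belongs to $S_0$. Indeed, by
\cite[Theorem 2.2.4]{FOT}, $\nu$ is the increasing limit of restrictions
$\nu_n=\mathbf 1_{F_n}\cdot\nu\in S_0$. By (\ref{eq2.6}),
$\EE(R\nu_n,R\nu_n)\le I$, and therefore
$\int_D|\tilde\psi|\,d\nu_n=\EE(R\nu_n,|\psi|)\le I^{1/2}\EE(\psi,\psi)^{1/2}$.
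It remains to let $n\to\infty$.

\section{Weak and integral solutions of the obstacle problem}
\label{sec3}

Set
\[
Q(f,g)=\EE(f,g)-a(f,g),\qquad\KK=\{\eta\in H:\eta\le h\mbox{ a.e.}\}.
\]
The next two definitions are those of \cite[Section 3]{K1}, specialized to the
reaction term $au$.

\begin{definition}
\label{df3.1}
A {\em weak solution} to (\ref{eq1.1}) is a function $u\in\KK$ such that
$u>0$ a.e.\ and
\begin{equation}
\label{eq3.1}
Q(u,\eta-u)\ge0,\qquad\eta\in\KK.
\end{equation}
\end{definition}

\begin{definition}
\label{df3.2}
An {\em integral solution} to (\ref{eq1.1}) is a quasi-continuous function
$u\in L^1(D)$ which, together with some nonnegative smooth measure $\nu$,
satisfies:
\begin{enumerate}
\item[(a)] $0<u\le h$ a.e., and $Ru$, $R\nu$ are finite q.e.;
\item[(b)] $u=aRu-R\nu$ q.e.;
\item[(c)] $\int_D(\eta-u)\,d\nu=0$ whenever $\eta$ is quasi-continuous and
$u\le\eta\le h$ a.e.
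\end{enumerate}
\end{definition}

For the obstacle (\ref{eq1.2}), the following statement is contained in
\cite[Propositions 3.4 and 4.4]{K1}. We give a direct proof.

\begin{proposition}
\label{prop3.3}
Every integral solution to {\rm(\ref{eq1.1})} is a weak solution.
\end{proposition}
\begin{proof}
Since $u\ge0$ q.e., (b) gives $u\le aRu$ and $R\nu\le aRu$ q.e. By the first
inequality and Lemma \ref{lm2.1}, $u$ is bounded. By the second inequality,
used twice, and the symmetry of $G_D$,
\[
\int_DR\nu\,d\nu\le a\int_DRu\,d\nu=a\int_Du\,R\nu\,dx\le a^2(u,Ru)<\infty .
\]
Thus $\nu\in S_0$. Now (b), (\ref{eq2.3}) and (\ref{eq2.6}) show that $u\in H$
and $Q(u,\psi)=-\int_D\tilde\psi\,d\nu$ for $\psi\in H$. If $\eta\in\KK$, then
(c) applies to $\tilde\eta\vee u$, so
\[
Q(u,\eta-u)=-\int_D(\tilde\eta-u)\,d\nu
\ge-\int_D(\tilde\eta\vee u-u)\,d\nu=0 .\qedhere
\]
\end{proof}

\section{Uniqueness result}
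\label{sec4}

In this section all relations between functions are understood a.e. Note that
(\ref{eq2.1}) remains true with $Q$ in place of $\EE$, because $(f,g)=0$ when
$fg=0$.

\begin{proposition}
\label{prop4.1}
Let $u$ be a weak solution to {\rm(\ref{eq1.1})} and let $v\in\KK$. Suppose
that for some strictly positive $g\in L^2(D)$,
\begin{equation}
\label{eq4.1}
Q(v,\psi)\le-(g,\psi)\qquad\mbox{for all nonnegative }\psi\in H.
\end{equation}
Then $v\le u$.
\end{proposition}
\begin{proof}
Put $z=v-u$. For $\delta\in(0,1)$, split $z^+=\psi+r$, where
\[
\psi=z^+\wedge\delta u,\qquad r=(z-\delta u)^+
\]
are nonnegative elements of $H$. Both $u+\psi$ and $u+r$ are at most
$u+z^+=u\vee v\le h$, so (\ref{eq3.1}) gives
\[
Q(u,\psi)\ge0,\qquad Q(u,r)\ge0 .
\]
Moreover, $\delta u-\psi\ge0$, $r(\delta u-\psi)=0$ and $z^-\psi=0$. Hence, by
(\ref{eq2.1}),
\[
Q(r,\psi)\ge\delta\,Q(r,u)\ge0,\qquad Q(z^-,\psi)\le0 .
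\]
Since $v=u+r-z^-+\psi$, it follows that
\[
Q(v,\psi)\ge Q(\psi,\psi)\ge-a\|\psi\|^2\ge-a\delta^2\|u\|^2 .
\]
Combining this with (\ref{eq4.1}) and $\psi\ge\delta(z^+\wedge u)$, we obtain
\[
\delta\,(g,z^+\wedge u)\le(g,\psi)\le a\delta^2\|u\|^2 .
\]
Divide by $\delta$ and let $\delta\searrow0$ to get $(g,z^+\wedge u)=0$. As
$g$ and $u$ are strictly positive, $z^+=0$.
\end{proof}

\begin{theorem}
\label{th4.2}
If $a>\lambda_1^D$, then {\rm(\ref{eq1.1})} has at most one weak solution and
at most one integral solution.
\end{theorem}
\begin{proof}
By Proposition \ref{prop3.3}, it is enough to consider two weak solutions
$u_1,u_2$. For $\varepsilon\in(0,1)$, let
$v=(1-\varepsilon)u_2+\varepsilon\varphi$. By (\ref{eq2.5}), $v\in\KK$. If
$\psi\in H$ is nonnegative, then (\ref{eq3.1}) for $u_2$ with $\eta=u_2-\psi$
gives $Q(u_2,\psi)\le0$. So, by (\ref{eq2.2}),
\[
Q(v,\psi)\le\varepsilon\,Q(\varphi,\psi)
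=-\varepsilon(a-\lambda_1^D)(\varphi,\psi).
\]
Proposition \ref{prop4.1}, with $g=\varepsilon(a-\lambda_1^D)\varphi$, yields
$(1-\varepsilon)u_2\le v\le u_1$. Letting $\varepsilon\searrow0$, we get
$u_2\le u_1$. Exchanging the roles of $u_1$ and $u_2$ gives $u_1=u_2$ a.e.,
and hence q.e.\ in the case of integral solutions.
\end{proof}

\begin{remark}
(i) The theorem fails for $a=\lambda_1^D$, since then $c\varphi$ solves
(\ref{eq1.1}) for every $c\in(0,1]$.
\smallskip\\
(ii) For weak solutions, the proof uses only that $\EE$ is a nonnegative
symmetric form on a vector lattice of $L^2$ functions, together with
(\ref{eq2.1}), (\ref{eq2.2}) and $0<\varphi\le h$. It therefore applies
unchanged to every symmetric Dirichlet form having a strictly positive ground
state that lies below the obstacle.
\end{remark}

\end{document}
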